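\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Splitting Madsen--Tillmann spectra into indecomposable summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, at the prime $2$, the spectrum $MTO(n)$ splits exactly as its cohomology splits over the Steenrod algebra, and that every such splitting extends to the whole filtration of $MO$ by the spectra $\Sigma^nMTO(n)$. The summands are classified by idempotents in explicit finite algebras, and there are $2^{n^2/2+O(n\log n)}$ of them. Moreover, $MTO(n)$ splits off $MTO(n+2)$. Hence the summand $\Sigma^{-n}D(n)$ of Kashiwabara and Zare is the first term of a summand $\bigvee_k\Sigma^{2k-n}D(n-2k)$.
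\end{abstract}

\tableofcontents

\section{Introduction}

Let $\gamma_n$ be the universal bundle over $BO(n)$, let $MTO(n)=BO(n)^{-\gamma_n}$ be the Madsen--Tillmann spectrum, and put $X_n=\Sigma^nMTO(n)$. These spectra form a sequence
\begin{equation}\label{filt}
S^0=X_0\lra X_1\lra X_2\lra\cdots
\end{equation}
with colimit $MO$. By \cite[Proposition 3.1]{GMTW} there are cofibrations
\begin{equation}\label{cof}
\Sigma^{-1}MTO(n-1)\stackrel{\iota}{\lra}MTO(n)\stackrel{p}{\lra}BO(n)_+\stackrel{\delta}{\lra}MTO(n-1),
\end{equation}
where $\delta$ is, up to sign, the Pontryagin--Thom map of the sphere bundle of $\gamma_n$.

Away from $2$, the spectrum $MTO(n)$ is contractible or equivalent to $BO(n)_+$ \cite{KZ1}. We therefore complete all spectra at $2$ and take cohomology with coefficients in $\F$. A pointed space stands for its suspension spectrum, and $\cA$ is the Steenrod algebra.

Two families of summands of $MTO(n)$ are due to Kashiwabara and Zare. In \cite{KZ1} they split $BSO(2n+1)_+$ off $MTO(2n)$. In \cite{KZ2} they consider the spectra $D(n)$ of Mitchell and Priddy \cite{MP}, which filter $H\Z/2$. The cohomology of $D(n)$ is the quotient of $\cA$ by the admissible monomials of length greater than $n$. Using the Whitehead conjecture, they prove that the sequence $D(*)$ splits off (\ref{filt}). They deduce that
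\begin{equation}\label{two}
MTO(2)\simeq\Sigma^{-2}D(2)\vee BSO(3)_+ .
\end{equation}
Their theorem lifts the bottom summand of Thom's splitting of $MO$ \cite{Th} to the filtration, and they point out that their method does not reach the other summands. We know of no later improvement for $MTO(n)$. The splitting of Pedersen and Senger \cite{PS} concerns Postnikov truncations for highly connected tangential structures.

Thom's theorem says that $MO$ splits as far as its cohomology permits. The purpose of this paper is to prove the same for every $MTO(n)$, compatibly with (\ref{filt}). We also reduce the list of summands to a problem about finite algebras, as Harris and Kuhn \cite{HK} did for classifying spaces of abelian $p$-groups, and we determine which Eilenberg--Mac\,Lane summands of $MO$ lift to the filtration.

Section \ref{sec:res} states the results. In Section \ref{sec:maps} we construct maps $BO(n)_+\to MTO(n)$ from group actions on manifolds. In Section \ref{sec:split} we extend maps along the filtration and obtain the splitting. Section \ref{sec:count} counts the summands and treats $MTO(3)$.

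\section{Statement of results}\label{sec:res}

We need two definitions. The first follows \cite{KZ2}.

\begin{defn}
A \emph{filtered spectrum} $Y_*$ is a sequence $Y_0\to Y_1\to\cdots$; we put $Y_n=*$ for $n<0$. A \emph{map} of filtered spectra is a sequence of homotopy classes commuting with the structure maps. It is an \emph{equivalence} if each of its terms is one. We say that $Y_*$ is \emph{born at $n$} if $n$ is the least integer with $Y_n\not\simeq *$.
\end{defn}

\begin{defn}
Let $W$ be an elementary abelian $2$-group, with character group $W^*$ written additively.
\begin{enumerate}
\item $R(W)$ is the polynomial ring over $\F$ on variables $t_a$, $a\in W^*$, including $t_0$. Its part of degree $n$ is $R_n(W)$. The monomials of $R_n(W)$ are identified with the $n$-dimensional real representations of $W$.
\item Write $\partial_a=\partial/\partial t_a$. Then $K_n(W)\subset R_n(W)$ consists of those $f$ such that, for every $a\in W^*$ including $a=0$, the polynomial $\partial_af$ restricts to zero in $R(\ker a)$.
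\end{enumerate}
\end{defn}

Let $V_n=O(1)^n\subset O(n)$, with coordinate characters $x_1,\dots,x_n$. In Section \ref{sec:alg} we recall an identification
$$E_n:=\End_\cA H^*(BO(n)_+)=R_n(V_n)^{\Sigma_n},$$
under which composition is given by substitution in the subscripts. Our main result is the following.

\begin{thm}\label{main}
There is an equivalence of filtered spectra $X_*\simeq\bigvee_\alpha X^\alpha_*$ with the following properties.
\begin{enumerate}
\item Finitely many $X^\alpha_*$ are born at each stage. If $X^\alpha_*$ is born at $b$, then $H^*X_n^\alpha$ is a nonzero indecomposable $\cA$-module for every $n\ge b$.
\item If $H^*X^\alpha_n\cong H^*X^\beta_n\ne0$ for one value of $n$, then $X^\alpha_*\simeq X^\beta_*$.
\item Let $Y(n)$ be the wedge of the $\Sigma^{-n}X^\alpha_n$ with $X^\alpha_*$ born at $n$. Then $Y(n)$ splits off $BO(n)_+$. Up to isomorphism, the direct summands of $H^*Y(n)$ are exactly the images of the idempotents of $E_n$ that lie in $K_n(V_n)$.
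\end{enumerate}
\end{thm}

\begin{cor}\label{real}
Up to an automorphism, every direct sum decomposition of the $\cA$-module $H^*MTO(n)$ is induced by a wedge decomposition of $MTO(n)$. Up to equivalence, every wedge decomposition of $X_n$ is the $n$th stage of a wedge decomposition of $X_*$.
\end{cor}

The proofs of these two statements use neither \cite{KZ2} nor the Whitehead conjecture. The main theorem of \cite{KZ2} identifies the summand born at $0$ with $D(*)$. We use that identification in the next result, which answers the question about the other summands of $MO$.

\begin{thm}\label{period}
\begin{enumerate}
\item Multiplication by $[\R P^2]\in\pi_0MTO(2)$ is a split injection of filtered spectra $\Sigma^2X_{*-2}\to X_*$. In particular, $MTO(n)$ splits off $MTO(n+2)$.
\item For each $k\ge0$, exactly one $X^\alpha_*$ is equivalent to $\Sigma^{2k}D(*-2k)$. In particular,
$$\bigvee_{0\le 2k\le n}\Sigma^{2k-n}D(n-2k)\quad\text{splits off }MTO(n).$$
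\item The colimit of every other $X^\alpha_*$ is an infinite wedge of suspensions of $H\Z/2$.
\end{enumerate}
\end{thm}

Applying $\Omega^\infty$ gives the following.

\begin{cor}
The Hopf algebra $H_*(\Omega^\infty MTO(n))$ is a tensor factor of $H_*(\Omega^\infty MTO(n+2))$.
\end{cor}

Most summands are not of the kind described in Theorem \ref{period}(2). Let $\St_n$ be the Steinberg module of $GL_n(\F)$, and let $L(n)$ be the corresponding indecomposable summand of $BV_{n+}$ \cite{MP,HK}. Put $s_n=\dim\St_n^{\Sigma_n}$ and $s_0=1$.

\begin{thm}\label{count}
\begin{enumerate}
\item For $n\geq1$, the multiplicity of $L(n)$ in $MTO(n)$ is exactly $s_n-s_{n-1}$.
\item The number of indecomposable summands of $MTO(n)$, counted with multiplicity, lies between $s_n$ and $2^{1+n(n+1)/2}$. Moreover $s_n\sim 2^{n(n-1)/2}/n!$.
\item $MTO(3)\simeq\Sigma^{-3}D(3)\vee\Sigma^{-1}D(1)\vee Y$, where $H^*Y$ is indecomposable.
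\end{enumerate}
\end{thm}

For each $n$, Theorem \ref{main}(3) makes all the multiplicities a finite calculation. We do not obtain a closed formula for all of them.

\section{Maps from $BO(n)_+$ to $MTO(n)$}\label{sec:maps}

Write $V=V_n$ and
$$B_n=H^*(BO(n)_+)=\F[x_1,\dots,x_n]^{\Sigma_n},\qquad T_n=H^*MTO(n)=(x_1\cdots x_n)^{-1}B_n.$$
The action of $\cA$ is determined by the Cartan formula and $Sq^kx_i^{-1}=x_i^{k-1}$. The map $p^*$ is the inclusion, so (\ref{cof}) gives a short exact sequence
\begin{equation}\label{ses}
0\lra B_n\lra T_n\stackrel{\iota^*}{\lra}\Sigma^{-1}T_{n-1}\lra0 .
\end{equation}
In this section we realize the summands of $T_n$ that are contained in $B_n$.

\subsection{Homomorphisms over the Steenrod algebra}\label{sec:alg}

\begin{lmm}\label{unst}
$B_n$ is the largest unstable submodule of $T_n$.
\end{lmm}
\begin{proof}
Suppose that $g/(x_1\cdots x_n)$ lies in an unstable submodule. Its total square is a finite sum, so $1+x_n$ divides $Sq\,g=g(x_1+x_1^2,\dots,x_n+x_n^2)$. Setting $x_n=1$ shows that $x_n$ divides $g$. By symmetry, $x_1\cdots x_n$ divides $g$.
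\end{proof}

Write $H^*W=H^*(BW_+)$. An $n$-dimensional representation of $W$ induces a ring map $B_n\to H^*W$. Extending linearly gives an isomorphism
\begin{equation}\label{hom}
R_n(W)\cong\Hom_\cA(B_n,H^*W).
\end{equation}
Indeed, $H^*W$ is an injective unstable module \cite[Chapter 3]{Sc}, so every $\cA$-linear map $B_n\to H^*W$ extends to $H^*V$. By \cite{AGM}, $\Hom_\cA(H^*V,H^*W)$ has the homomorphisms $W\to V$ as a basis. This proves surjectivity. Distinct representations have distinct total Stiefel--Whitney classes, and distinct ring maps to a domain are linearly independent. This proves injectivity.

Taking invariants gives $\Hom_\cA(B_m,B_n)=R_m(V)^{\Sigma_n}$. The algebra $E_n$ acts on $R_n(W)$ on the right by composition. Explicitly, $(t_{a_1}\cdots t_{a_n})\circ\epsilon$ is obtained from $\epsilon$ by substituting $a_i$ for $x_i$ in the subscripts.

\begin{lmm}\label{nec}
\begin{enumerate}
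\item If $f\in R_n(W)$ extends to an $\cA$-linear map $\phi\colon T_n\to H^*W$, then $f\in K_n(W)$.
\item If $\epsilon\in E_n\cap K_n(V)$, then $R_n(W)\circ\epsilon\subset K_n(W)$.
\end{enumerate}
\end{lmm}
\begin{proof}
(1) We may assume $n\geq1$. Define an $\cA$-linear map $\tau\colon T_1\otimes B_{n-1}\to T_n$ by
$$\tau(x^j\otimes g)=\sum_i x_i^j\,g(x_1,\dots,\widehat{x_i},\dots,x_n).$$
For $j\ge0$ we have $\phi\tau(x^j\otimes g)=\sum_a a^j\,(\partial_af)(g)$, with $0^0=1$.

Let $g$ have degree $d$. The class $\phi\tau(x^{-1}\otimes g)$ has degree $d-1$, so it is killed by $Sq^{d+1+j}$ for every $j\ge0$. By the Cartan formula this says that
$$\sum_{a\in W^*}a^jy_a=0\quad(j\ge0),\qquad\text{where }\ y_a=\sum_{i=0}^d a^{d-i}Sq^i\big((\partial_af)(g)\big).$$
The Vandermonde determinant shows that every $y_a$ is zero. Modulo $a$, the class $y_a$ is the square of $(\partial_af)(g)$. So $(\partial_af)(g)$ restricts to zero in $H^*(\ker a)$ for every $g$, and (\ref{hom}) gives the claim.

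(2) It suffices to check that $K_n$ is preserved by pullback along any $\varphi\colon W\to V$. We have $\partial_b\varphi^*\epsilon=\sum_{\varphi^*a=b}\varphi^*\partial_a\epsilon$, and $\varphi(\ker b)\subset\ker a$ for each term of this sum.
\end{proof}

\subsection{Complexes of polynomials}

We want to realize elements of $K_n$ by fixed points of group actions. For effective actions of $V_n$ on $n$-manifolds, L\"u and Tan \cite{LT} characterized the fixed point data by a differential operator. Chen, L\"u and Tan \cite{CLT} studied these data by means of a chain complex and iterated projective bundles. We need a version which allows fixed sets of any dimension and keeps track of auxiliary line bundles. The use of $\R P(E\oplus\R)$ below goes back to Conner and Floyd \cite{CF}.

Let $A$ be a finite $\F$-vector space and $\Lambda$ a finite $A$-set, with the action written additively.

\begin{defn}
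\begin{enumerate}
\item For a subspace $U\subset A$, let $P_U$ be the space of polynomials in the variables $t_c$, $c\in(A\sqcup\Lambda)/U$, in which $t_0$ occurs only with even exponents. Put
$$C^j(A,\Lambda)=\bigoplus_{\dim U=j}P_U .$$
For $U\subset U'$ with $U'/U=\{0,a\}$, $a\ne0$, the component $P_U\to P_{U'}$ of the differential $d$ is $\partial_a$ followed by reduction of the subscripts modulo $U'$.
\item A \emph{labelled manifold} is a closed smooth manifold $M$ with an action of the group $A^*$, together with finitely many pairs $(L_i,c_i)$. Here $L_i$ is an equivariant real line bundle and $c_i\in\Lambda$. Put
$$\theta(M)=\sum_F\chi(F)\,[T_xM]\prod_i t_{c_i+L_i(x)} .$$
The sum is over the components $F$ of the fixed set, $x$ is any point of $F$, and $\chi$ is the Euler characteristic mod $2$. The monomial $[T_xM]$ is that of the tangent representation, and $L_i(x)\in A$ is the character of the fibre.
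\end{enumerate}
\end{defn}

We have $d^2=0$, because its component at a plane $\{0,a,b,c\}$ is the reduction of
$$(\partial_b+\partial_c)\partial_a+(\partial_a+\partial_c)\partial_b+(\partial_a+\partial_b)\partial_c=0 .$$
Also $H^0C(W^*,\emptyset)=\bigoplus_nK_n(W)$.

We compute $\theta$ on projective bundles as follows. Over a fixed component $F$ of the base, an isotypic summand of rank $k$ gives a fixed component of Euler characteristic $\chi(F)\chi(\R P^{k-1})\equiv k\chi(F)$. So we may split the fibre at $x$ into characters and count one term for each of them.

\begin{lmm}\label{free}
Suppose that $A$ acts freely on $\Lambda$. Then $H^1C(A,\Lambda)=0$, and every element of $H^0C(A,\Lambda)$ is a sum of classes $\theta(M)$.
\end{lmm}
\begin{proof}
We use induction on $\dim A$. If $A=0$, then $C^1=0$, and the manifolds $\R P^{2k}$ with trivial line bundles give all the monomials of $C^0$.

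Otherwise choose a nonzero linear form $z\colon A\to\F$, with kernel $A'$. By freeness, we can extend $z$ to $A\sqcup\Lambda$ so that $z(c+a)=z(c)+z(a)$. The set $\Lambda'=\Lambda\sqcup(A\setminus A')$ is a free $A'$-set. The complex $C(A',\Lambda')$ is the quotient of $C(A,\Lambda)$ formed by the $P_U$ with $U\subset A'$. For $z(a)=1$, let $r_a$ be the ring map which lifts the variable indexed by $\{c,c+a\}$ to the member of this pair on which $z$ vanishes.

Let $g=(g_a)_{a\ne0}$ be a $1$-cocycle. By induction we may subtract a coboundary and assume that $g_b=0$ for $b\in A'$. Put
$$f=\sum_{z(a)=1}t_a\,r_a(g_a).$$
The $r_a(g_a)$ involve only variables with $z=0$, so $(df)_a=g_a$ when $z(a)=1$. Now let $0\ne b\in A'$. Then $(df)_b$ is linear in the variables indexed by the pairs $\{a,a+b\}$ with $z(a)=1$. The coefficient of such a variable is the reduction modulo $b$ of $\partial_b(r_ag_a+r_{a+b}g_{a+b})$. The variables with $z=0$, taken modulo $b$, correspond bijectively to the variables of $P_{\langle a,b\rangle}$. Under this bijection the coefficient is $(dg)_{\langle a,b\rangle}=0$. Hence $df=g$.

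Next let $f\in H^0C(A,\Lambda)\subset H^0C(A',\Lambda')$. By induction $f=\sum\theta(M)$, where the $M$ are labelled manifolds for $(A',\Lambda')$. Let $A^*$ act on them through $A^*\to A'^*$. For each $M$ put
$$M'=\R P\Big(\R\oplus\bigoplus_{c_i\in A\setminus A'}L_i\otimes c_i\Big),$$
and let $\lambda$ be the tautological line bundle. Label $M'$ by the pairs $(L_i\otimes\lambda^{z(c_i)},c_i)$ with $c_i\in\Lambda$. The summand $\R$ contributes $\theta(M)$ to $\theta(M')$. A summand $L_i\otimes c_i$ with character $a$ at $x$ contributes the monomial in which its own factor $t_a$ is kept and every other factor $t_c$ is replaced by $t_{c+z(c)a}$. Thus
$$\theta(M')=\theta(M)+\sum_{z(a)=1}t_a\,r_a\big(\partial_a\theta(M)\bmod a\big).$$
Summing over $M$ and using $df=0$, we get $f=\sum\theta(M')$.
\end{proof}

The $A$-sets that we need are not free.

\begin{prop}\label{nonfree}
For any finite $A$-set $\Lambda$, every element of $H^0C(A,\Lambda)$ is a sum of classes $\theta(M)$.
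\end{prop}
\begin{proof}
For $\nu\subset A\setminus\{0\}$, let $C_\nu(A)$ be the quotient of $C(A,\emptyset)$ formed by the $P_U$ with $U\cap\nu=\emptyset$. We first show that
\begin{equation}\label{van}
H^1C_\nu(A)=0 .
\end{equation}
For $\nu=\emptyset$ this is Lemma \ref{free}. If $\nu=\nu'\sqcup\{a\}$, let $\bar\nu'$ be the image of $\nu'$ in $A/\langle a\rangle$. There is a short exact sequence
$$0\lra C^{*-1}_{\bar\nu'}(A/\langle a\rangle)\lra C^*_{\nu'}(A)\lra C^*_\nu(A)\lra0,$$
and (\ref{van}) follows by induction on $|\nu|$.

Choose a surjection $\widetilde\Lambda\to\Lambda$ from a finite free $A$-set. By Lemma \ref{free}, it suffices to prove that $H^0C(A,\widetilde\Lambda)\to H^0C(A,\Lambda)$ is onto. Choose total orders on the two sets for which the surjection is monotone. Order the monomials in the variables indexed by $\Lambda$ first by degree and then lexicographically. Order those for $\widetilde\Lambda$ first by their images and then lexicographically. Both orders are compatible with multiplication.

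For a monomial $\ell$ of either kind, put
$$\nu(\ell)=\{a\in A:\ c+a<c\text{ for some }t_c\text{ dividing }\ell\}.$$
Let $F_{\le\ell}$ be the subcomplex spanned by the reductions of the monomials $\ell'\le\ell$, with coefficients in $C(A,\emptyset)$. Define $F_{<\ell}$ similarly. The monomial $\ell$ is least among those with the same reduction modulo $U$ exactly when each of its subscripts is least in its $U$-orbit, that is, when $U\cap\nu(\ell)=\emptyset$. Therefore
$$F_{\le\ell}/F_{<\ell}\cong C_{\nu(\ell)}(A).$$
By (\ref{van}) and induction, $H^1F_{<\ell}=0$. So $H^0F_{\le\ell}\to H^0C_{\nu(\ell)}(A)$ is onto.

Let $f\in H^0C(A,\Lambda)$ have leading term $g\ell$, so that $g\in H^0C_{\nu(\ell)}(A)$. Let $\tilde\ell$ be the least lift of $\ell$. Each of its subscripts is least in its fibre, so $\nu(\tilde\ell)=\nu(\ell)$. Hence some element of $H^0C(A,\widetilde\Lambda)$ has leading term $g\tilde\ell$. Every monomial below $\tilde\ell$ maps to a monomial below $\ell$, so the image of this element has leading term $g\ell$. Subtract it from $f$ and repeat.
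\end{proof}

\subsection{Construction of the maps}

Let $W$ act smoothly on a closed manifold $M$. The transfer of the Borel construction $\pi\colon M_{hW}\to BW$ is given in cohomology by $tr^*u=\pi_!(e(TM)u)$, where $e$ is the mod $2$ Euler class \cite{BG}. The localization theorem \cite{AP} says that $\pi_!y=\sum_F\int_Fy/e(N_F)$, where $N_F$ is the normal bundle of the fixed component $F$. Together they give
\begin{equation}\label{loc}
tr^*u=\sum_F\chi(F)\,u|_{BW\times\{x\}},\qquad x\in F.
\end{equation}

Suppose that $M$ has dimension $n$ and that a compact Lie group $G\supset V$ acts on it. The Pontryagin--Thom construction gives a map $j_M\colon BG_+\to MTO(n)$. The composite $pj_M$ is the transfer followed by the classifying map of the vertical tangent bundle. So (\ref{loc}) gives
\begin{equation}\label{theta}
(pj_M)^*|_V=\theta(M)\in R_n(V),
\end{equation}
where $M$ is regarded as a $V$-manifold without labels.

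We now choose the groups $G$. Let $Q\subset\Sigma_n$ be a $2$-subgroup. The transpositions in $Q$ are disjoint. Divide $\R^n$ into \emph{blocks}: one coordinate plane for each of these transpositions, and the remaining coordinate lines. Let $G^0_Q$ be the product of the orthogonal groups of the blocks. Since $Q$ permutes the blocks, $G_Q=G^0_QQ$ is a subgroup of $O(n)$, and it contains $V$. We write $\Tr_H^{H'}$ for the sum over $H'/H$ of the translates of an $H$-invariant element.

\begin{lmm}\label{transfer}
The transfer $tr_Q\colon BO(n)_+\to BG_{Q+}$ satisfies $(tr_Q^*u)|_V=\Tr_Q^{\Sigma_n}(u|_V)$.
\end{lmm}
\begin{proof}
We claim that every reflection $r\in G_Q$ lies in $G^0_Q$. If $r$ moves a block, then $r-1$ is injective on that block. So the block is a coordinate line, say the $i$th. Then $r$ exchanges it with another block, the $j$th coordinate line, and fixes the remaining blocks. Write $r=gq$ with $g\in G_Q^0$ and $q\in Q$. Then $q$ is the product of $(ij)$ and some transpositions in $Q$. Thus $(ij)\in Q$, contrary to the definition of the blocks.

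Suppose that $gG_Q\in O(n)/G_Q$ is fixed by $V$. By the claim, $g^{-1}$ takes each coordinate axis into a block. An element of $G_Q^0$ moves these $n$ orthogonal lines to the coordinate axes, so $g\in\Sigma_nG_Q$. Since $\Sigma_n\cap G_Q=Q$, the fixed set is $\Sigma_n/Q$. Now apply (\ref{loc}).
\end{proof}

The exterior algebra of $\R^n$ contains each character of $V$ exactly once. For a $Q$-orbit $O\subset V^*$, let $\rho_O$ be the sum of the corresponding lines. The orthogonal group of the block belonging to $(ij)\in Q$ carries the line of $a$ into the sum of the lines of $a$ and $(ij)a$. Hence $\rho_O$ is a representation of $G_Q$. Its restriction to $V$ is the monomial $t_O=\prod_{a\in O}t_a$. The $Q$-fixed monomials of $R(V)$ are exactly the monomials in the $t_O$.

\begin{prop}\label{BO}
Every $\cA$-linear map $B_m\to B_n$ is induced by a map $BO(n)_+\to BO(m)_+$.
\end{prop}
\begin{proof}
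The space $R_m(V)^{\Sigma_n}$ is spanned by the elements $\Tr_Q^{\Sigma_n}\mu$, where $\mu$ is a monomial and $Q$ is a Sylow $2$-subgroup of its stabilizer. The representation $\mu$ extends to $G_Q$ as a sum of representations $\rho_O$. Compose its classifying map with $tr_Q$.
\end{proof}

The next proof uses the Brauer construction for permutation modules \cite{Br}, which discards the basis elements that are not fixed.

\begin{lmm}\label{brauer}
Let $f\in K_n(V)^Q$. There are a closed $n$-dimensional $G_Q$-manifold $M$ and elements $f_{Q'}\in R_n(V)^{Q'}$ such that
$$f=\theta(M)+\sum_{Q'\subsetneq Q}\Tr_{Q'}^Qf_{Q'} .$$
\end{lmm}
\begin{proof}
Let $I\subset R(V)^Q$ be the ideal of sums of transfers from proper subgroups. It consists of the invariants in which no fixed monomial occurs. Write $f=\bar f+f'$, where $\bar f$ is a polynomial in the $t_O$ and $f'\in I$. Put $A=(V^*)^Q$. Let $\Lambda$ be the set of $Q$-orbits in $V^*$ with more than one element, on which $A$ acts by translation.

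We claim that $\bar f\in H^0C(A,\Lambda)$. For $a\in A$, the operator $\partial_a$ followed by restriction to $\ker a$ is $Q$-equivariant and kills $f$. It takes $\bar f$ to a sum of fixed monomials, and $f'$ to a sum of transfers from proper subgroups. So it kills $\bar f$. The restriction of $t_O$ to $\ker a$ is $t_{\bar O}$ or $t_{\bar O}^2$, where $\bar O$ is the image of $O$. The only orbits with this image are $O$ and $O+a$. Thus, on polynomials in the $t_O$, restriction is reduction of the subscripts modulo $a$ followed by an injection. This proves the claim; the case $a=0$ gives the condition on the exponents of $t_0$.

By Proposition \ref{nonfree}, $\bar f=\sum\theta(N)$ for some manifolds $N$ with labels $(L_i,O_i)$. Each $a\in A$ is the sum of the $x_i$ over a $Q$-invariant set of indices. It extends to $G_Q$ as the determinant on the corresponding coordinate subspace. These extensions define a homomorphism $G_Q\to A^*$ which is onto on $V$. Let $G_Q$ act on $N$ and the $L_i$ through this homomorphism, and let $N'$ be the fibre product over $N$ of the bundles $\R P(\R\oplus L_i\otimes\rho_{O_i})$. Then
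$$\theta(N')=\sum_F\chi(F)\,[T_xN]\prod_i\theta\big(\R P(\R\oplus\rho_{O_i+L_i(x)})\big).$$
For $O\in\Lambda$ we have $\theta(\R P(\R\oplus\rho_O))\equiv t_O$ modulo $I$, since the terms indexed by the elements of $O$ add up to a transfer from a proper subgroup. Therefore $\theta(N')\equiv\theta(N)$ modulo $I$. Take $M$ to be the union of the $n$-dimensional components of the $N'$.
\end{proof}

\begin{thm}\label{born}
For a submodule $N\subset B_n$, the following are equivalent.
\begin{enumerate}
\item $N$ is a direct summand of $T_n$.
\item $N$ is the image of an idempotent $\epsilon\in E_n\cap K_n(V)$.
\item There is a map $j\colon BO(n)_+\to MTO(n)$ such that $j^*$ is a projection of $T_n$ onto $N$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Lemma \ref{nec}(1). Assume (2). For a $2$-subgroup $Q\subset\Sigma_n$, let $J(Q)$ be the span of the elements $\Tr_{Q'}^Q\theta(M)$, where $Q'\subset Q$ and $M$ is a closed $n$-dimensional $G_{Q'}$-manifold. We show by induction on $|Q|$ that
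$$\big(R_n(V)\circ\epsilon\big)^Q\subset J(Q)\circ\epsilon .$$
An element $f$ of the left side lies in $K_n(V)^Q$ by Lemma \ref{nec}(2). Composition with $\epsilon$ commutes with the action of $\Sigma_n$, so Lemma \ref{brauer} gives
$$f=f\circ\epsilon=\theta(M)\circ\epsilon+\sum_{Q'\subsetneq Q}\Tr_{Q'}^Q(f_{Q'}\circ\epsilon).$$
The inductive hypothesis applies to each $f_{Q'}\circ\epsilon$, and the inclusion follows.

Take $Q$ to be a Sylow subgroup and $f=\epsilon$. Apply $\Tr_Q^{\Sigma_n}$, which fixes $\epsilon$ because the index is odd. We obtain
$$\epsilon=\sum_i\Tr_{Q_i}^{\Sigma_n}\theta(M_i)\circ\epsilon$$
for some $2$-subgroups $Q_i$ and $G_{Q_i}$-manifolds $M_i$. Put $j'=\sum_ij_{M_i}\circ tr_{Q_i}$. By (\ref{theta}) and Lemma \ref{transfer}, $j'^*$ is the identity on $N$. By Proposition \ref{BO}, $\epsilon$ is induced by a self-map $\hat\epsilon$ of $BO(n)_+$. The map $j=j'\hat\epsilon$ satisfies (3).
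\end{proof}

\section{The splitting}\label{sec:split}

\subsection{Extending maps along the filtration}

Whitney sum defines associative products $\mu\colon MTO(m)\wedge MTO(n)\to MTO(m+n)$. We have $\iota=\mu(1\wedge\iota_1)$, where $\iota_1\colon S^{-1}\to MTO(1)$ is the bottom cell.

\begin{lmm}\label{extend}
For $m,n\ge1$ and any map $f\colon MTO(n-1)\to MTO(m-1)$, there is a map $f'\colon MTO(n)\to MTO(m)$ with $f'\iota=\iota f$.
\end{lmm}
\begin{proof}
We omit suspensions. By (\ref{cof}) we must show that $\iota f\delta=0$. For $n=1$, the map $\delta$ is the transfer $t\colon BO(1)_+\to S^0$ of the universal double cover. In particular $\iota_1t=0$.

In general, the sphere bundle $S$ of $\gamma_n$ is a double cover of the projective bundle $P$. Let $\xi$ be the vertical tangent bundle of $P$; it pulls back to that of $S$. Pontryagin--Thom maps are compatible with composition, so $\delta$ is the composite
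$$BO(n)_+\lra P^{-\xi}\lra S^{-\xi}\lra MTO(n-1).$$
Let $P\to BO(n-1)\times BO(1)$ classify $\xi$ and the double cover. Then $S$ is the pullback of $BO(n-1)\times EO(1)$. By naturality of the transfer, the map $P^{-\xi}\to MTO(n-1)$ above factors through
$$1\wedge t\colon MTO(n-1)\wedge BO(1)_+\lra MTO(n-1).$$
Finally, $\iota f(1\wedge t)=\mu(f\wedge\iota_1t)=0$.
\end{proof}

Since $p\iota=0$, repeated use of the lemma gives the following.

\begin{cor}\label{ext}
A map $MTO(n)\to MTO(m)$ which factors through $p$ is, after suspension, the $n$th term of a map of filtered spectra $X_*\to\Sigma^{n-m}X_{*-n+m}$ whose earlier terms are zero.
\end{cor}

\subsection{Proof of the splitting}

Homotopy classes of maps between completions of bounded below spectra of finite type form profinite groups, and composition is continuous; see \cite{AK}. So the ring $\cE$ of self-maps of $X_*$ is profinite, being a closed subring of $\prod_n[X_n,X_n]$. The endomorphism ring of an $\cA$-module of finite type is also profinite.

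We use two standard facts about profinite rings. First, for each element $w$, the powers $w^{k!}$ converge to an idempotent $w^\omega$. Hence a nonzero profinite ring without nontrivial idempotents is local, and its nonunits are topologically nilpotent. In particular, the Krull--Schmidt theorem applies to finite sums of our indecomposable spectra or modules. Second, the identity is a convergent sum of orthogonal idempotents whose corner rings are local \cite[Chapter IV, \S3]{Ga}.

\begin{proof}[Proof of Theorem \ref{main}]
Write $1=\sum e_\alpha$ in $\cE$, with the $e_\alpha$ orthogonal idempotents and each $e_\alpha\cE e_\alpha$ local. Let $X_n^\alpha$ be the summand of $X_n$ split off by $e_\alpha$. These summands form filtered spectra $X_*^\alpha$. Put $T_n^\alpha=e_\alpha^*T_n$. Since $T_n$ has finite type, $T_n=\bigoplus_\alpha T_n^\alpha$. By (\ref{ses}) we have exact sequences
\begin{equation}\label{sesa}
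0\lra T_n^\alpha\cap B_n\lra T_n^\alpha\lra\Sigma^{-1}T_{n-1}^\alpha\lra0 .
\end{equation}
By Lemma \ref{unst}, the kernel is the largest unstable submodule of $T_n^\alpha$.

(1) By (\ref{sesa}), a summand stays nonzero after its birth. It is born at $n$ exactly when $0\ne T_n^\alpha\subset B_n$. Since $E_n$ is finite, this happens for only finitely many $\alpha$. So $\bigvee X^\alpha_*$ is a finite wedge at each stage, and it is equivalent to $X_*$.

We prove by induction on $n$ that $T_n^\alpha$ is zero or indecomposable. Suppose that $T_n^\alpha=N\oplus N'$ with both terms nonzero. The largest unstable submodule splits accordingly, and hence so does the quotient in (\ref{sesa}). By induction one of the two terms, say $N$, maps to zero. Thus $N\subset B_n$.

Let $j$ be the map given for $N$ by Theorem \ref{born}. By Corollary \ref{ext}, $jp$ is the $n$th term of some $g\in\cE$. The element $e_\alpha ge_\alpha$ acts on $T_n^\alpha$ as a projection onto $N$. This is impossible, because a quotient of the local ring $e_\alpha\cE e_\alpha$ has no nontrivial idempotent.

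(2) By (\ref{sesa}), an isomorphism $T_n^\beta\cong T_n^\alpha$ induces isomorphisms at all earlier stages. So the two summands are born at the same stage $b$, and there is an isomorphism $\varphi\colon T_b^\beta\to T_b^\alpha$ of summands of $B_b$. By Proposition \ref{BO}, some self-map $\hat\varphi$ of $BO(b)_+$ induces $\varphi$ on $T_b^\beta$.

Take $j$ as in Theorem \ref{born} for $T_b^\beta$, and extend $j\hat\varphi p$ to an element of $\cE$. Multiplying by the idempotents gives $u\in e_\beta\cE e_\alpha$ which induces $\varphi$ at stage $b$. Likewise some $v\in e_\alpha\cE e_\beta$ induces $\varphi^{-1}$. Neither $vu$ nor $uv$ is topologically nilpotent, so both are units in their corner rings. Hence $u$ gives an equivalence $X_*^\alpha\simeq X_*^\beta$.

(3) The projection $MTO(n)\to Y(n)$ vanishes on $\Sigma^{-1}MTO(n-1)$, so it factors through $p$. Thus $Y(n)$ splits off $BO(n)_+$. Each summand of $H^*Y(n)$ is the image of an idempotent in $E_n\cap K_n(V)$, by Theorem \ref{born}. Conversely, such an image is a summand of $T_n$ by the same theorem. By Krull--Schmidt it is isomorphic to a sum of some of the $T_n^\alpha$. These are unstable, so they lie in $B_n$ and are born at $n$.
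\end{proof}

Corollary \ref{real} follows by applying the Krull--Schmidt theorem to $T_n=\bigoplus T_n^\alpha$ and to $X_n\simeq\bigvee X_n^\alpha$.

\subsection{Further refinements}

\begin{proof}[Proof of Theorem \ref{period}]
(1) Let $u\colon MTO(n)\to MTO(n+2)$ be left multiplication by $[\R P^2]$. By associativity, these maps commute with $\iota$. The maps $p$ are multiplicative, and $p[\R P^2]\in\pi_0(BO(2)_+)$ is the Euler characteristic $1$. Hence $pu=ip$, where $i\colon BO(n)_+\to BO(n+2)_+$ is the inclusion.

Send each monomial symmetric function in $n$ variables to the one in $n+2$ variables with the same nonzero exponents. This is a section of $i^*$. It is $\cA$-linear, because Steenrod operations preserve the set of variables occurring in a monomial. By Proposition \ref{BO}, there is a map $r\colon BO(n+2)_+\to BO(n)_+$ with $(ri)^*=1$.

Let $\mathcal L\subset\cE$ be the set of composites $vu$, where $v$ runs over the filtered maps $\Sigma^{-2}X_{*+2}\to X_*$, indexed from $-2$. It is a left ideal, and it is closed by compactness. We must show that $1\in\mathcal L$. It suffices to find, for each $n$, an idempotent $1-e\in\mathcal L$ such that $e$ vanishes at all stages below $n$. For $n=0$ take $e=1$.

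Given such an $e$, the summand $e^*T_n$ lies in $B_n$. Choose $j$ for it as in Theorem \ref{born}. By Corollary \ref{ext}, extend $jrp\colon MTO(n+2)\to MTO(n)$ to a filtered map $v$. Put
$$w=1-e+evu\in\mathcal L .$$
Below stage $n$, $w$ is the identity. At stage $n$ we have $w^*=1-e^*+p^*j^*e^*=1$. So the idempotent $w^\omega\in\mathcal L$ is the identity at all stages up to $n$. This completes the induction.

(2) By \cite[Theorem 2.2]{KZ2}, $D(*)$ is a retract of $X_*$. By (1), so is $\Sigma^{2k}D(*-2k)$; call the inclusion $u$ and the retraction $v$. For some $\alpha$, the map $ve_\alpha u$ is nonzero on the bottom cohomology class. That class generates the cohomology at every stage, so $ve_\alpha u$ is an equivalence. By indecomposability, $e_\alpha u$ is an equivalence onto $X_n^\alpha$ for $n\ge2k$. In particular $T^\alpha_{2k}$ is $\F$ in degree $0$. By Lemma \ref{unst} it is the submodule of constants in $B_{2k}$. Thus $X_*^\alpha$ is born at $2k$, and $\alpha$ is unique.

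(3) The colimit of $X_*^\alpha$ is a retract of $MO$, so it is a wedge of suspensions of $H\Z/2$. Suppose that this wedge is finite and that $X^\alpha_*$ is born at $n$. By (\ref{sesa}), $N=T_n^\alpha$ is a finitely generated unstable module. The free unstable module $F(k)$ embeds in $F(1)^{\otimes k}$, and $F(1)$ is concentrated in degrees which are powers of $2$ \cite[Chapter 1]{Sc}. So the degrees in which $N$ is nonzero have a bounded number of ones in their binary expansions. Such a set of integers has arbitrarily long gaps.

Let $\epsilon\in E_n\cap K_n(V)$ be an idempotent with image $N$. Suppose that $N$ contains an element $y\ne0$ of positive degree. By (\ref{hom}), $\epsilon$ is a sum of ring maps. So $\epsilon(y^d)=y_1^d+\dots+y_l^d$ for all $d\geq1$, where the $y_i\in H^*V$ are distinct and nonzero. Here $l\ge1$, since $\epsilon(y)=y$. By the Vandermonde determinant, these sums cannot vanish for $l$ consecutive values of $d$. This contradicts the existence of long gaps.

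Therefore $N$ consists of the constants, and $\epsilon=t_0^n$. Since $\partial_0\epsilon=0$, $n$ is even. So $X^\alpha_*$ is one of the summands in (2).
\end{proof}

\section{Counting the summands}\label{sec:count}

\subsection{The Steinberg summands}

Put $G=GL_n(\F)$. We use the following standard facts; see \cite[Chapter 6]{Ca} for the character theory.
\begin{itemize}
\item $\St_n$ is absolutely simple, projective and injective, of dimension $2^{\binom n2}$.
\item Its coinvariants under the unipotent radical of the stabilizer of a $j$-dimensional subspace are $\St_j\otimes\St_{n-j}$.
\item Its ordinary character vanishes on elements of even order. On an element $\sigma$ of odd order it is $(-1)^{n-k}$ times the $2$-part of the order of the centralizer. Here $k$ is the number of simple summands of $\F^n$ under $\sigma$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{count}(1)]
We have $\End_\cA H^*V=\F[\End V^*]$ by \cite{AGM}, and $H^*L(n)$ is the image of a primitive idempotent of this algebra which has rank one on $\St_n$. Singular matrices act as zero on $\St_n$. The ring $\End_\cA H^*L(n)$ is local, and the action on $\St_n$ gives its residue map to $\F$. The multiplicity of $H^*L(n)$ in $T_n$ is therefore the rank of the composition pairing
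$$\Hom_\cA(T_n,H^*L(n))\times\Hom_\cA(H^*L(n),T_n)\lra\F .$$

By Lemma \ref{unst}, every map $H^*V\to T_n$ lands in $B_n$. Modulo singular matrices, these maps are spanned by the sums $\sum_{\sigma\in\Sigma_n}\sigma g$ with $g\in G$. Such sums are induced by maps of spectra, by Lemma \ref{transfer} with $Q=1$. The restrictions to $B_n$ of the maps $T_n\to H^*V$ form exactly $K_n(V)$, by Lemma \ref{nec}(1), Lemma \ref{brauer} with $Q=1$, and (\ref{theta}). These restrictions also come from maps of spectra. Hence the rank of the pairing is also the multiplicity of $L(n)$ in $MTO(n)$.

The monomials whose subscripts form a basis of $V^*/U$ span a direct summand $\bar C$ of the complex $C(V^*,\emptyset)$. We have $\bar C^0=\F[G/\Sigma_n]$, and the image of $K_n(V)$ in it is $Z=H^0\bar C$. After discarding singular matrices, our pairing becomes composition
$$\Hom_G(\St_n,Z)\times\Hom_G(\bar C^0,\St_n)\lra\F .$$
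Since $\St_n$ is simple and injective, the rank is $\dim\Hom_G(\St_n,Z)$.

By Lemma \ref{free}, the sequence $0\to Z\to\bar C^0\to\bar C^1\to\bar C^2$ is exact. The module $\bar C^j$ is the permutation module on the pairs consisting of a $j$-dimensional subspace $U$ and an unordered basis of $V^*/U$. Thus, for $j\le n$,
$$\dim\Hom_G(\St_n,\bar C^j)=s_{n-j}\cdot\dim(\St_j)_{GL_j(\F)} .$$
This is $s_n$, $s_{n-1}$ and $0$ for $j=0,1,2$. Since $\St_n$ is projective, the rank is $s_n-s_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}(2)]
The copies of $L(k)$ in $MTO(k)$ have unstable cohomology, so they are born at $k$. By Theorem \ref{main}, $MTO(n)$ has at least $1+\sum_{k=1}^n(s_k-s_{k-1})=s_n$ summands.

The summands born at $k$ give a direct sum of nonzero submodules of $H^*V_k$. As $H^*V_k$ is injective, their number is at most the number of its indecomposable summands. By \cite{HK}, this is the sum of the dimensions of the $2^k$ simple modules over $\F[\End V_k]$, all of which are absolutely simple. The squares of these dimensions add up to at most $2^{k^2}$. By the Cauchy--Schwarz inequality, their sum is at most $2^{k(k+1)/2}$. Summing over $k\le n$ gives the upper bound.

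Finally, $n!\,s_n$ is the sum of the Steinberg character over $\Sigma_n$. Let $\sigma\ne1$ have odd order and move $m$ letters. Its fixed space has codimension $c$ with $2m/3\le c<n$. Its centralizer is $GL_{n-c}(\F)\times\prod GL_{a_i}(\mathbb F_{2^{d_i}})$, where $d_i\ge2$ and $\sum a_id_i=c$. The exponent of $2$ in the order of this group is at most
$$\binom{n-c}2+\frac12\binom c2\le\binom n2-\frac{cn}4\le\binom n2-\frac{mn}6 .$$
At most $n^m$ permutations move $m$ letters. Hence
$$\Big|\,n!\,s_n\,2^{-\binom n2}-1\Big|\le\sum_{m=3}^n(n2^{-n/6})^m,$$
and the right side tends to $0$.
\end{proof}

\subsection{Low dimensions}

\begin{proof}[Proof of Theorem \ref{count}(3)]
The cohomology of $BSO(3)_+$ is $(H^*V_2)^{GL_2(\F)}$. The argument for (\ref{hom}) shows that the endomorphisms of its reduced part are spanned by the identity and the sum of the three substitutions of rank one. This sum has square zero, so $BSO(3)$ is indecomposable. By (\ref{two}), $MTO(2)$ has three indecomposable summands. By Theorems \ref{main} and \ref{period}, it remains to show that $E_3\cap K_3(V_3)$ contains no nonzero idempotent $\epsilon$.

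Suppose that it does. Let $r$ be the largest dimension spanned by the subscripts of a monomial of $\epsilon$, and let $W$ have rank $r$. Let $\bar R$ be the quotient of $R_3(W)$ by the monomials whose subscripts do not span $W^*$, and put $S=\bar R\circ\epsilon$. The subscripts in $\mu\circ\epsilon$ lie in the span of those of $\mu$, so $\epsilon\circ\epsilon=\epsilon$ implies $S\ne0$. The equations defining $K_3$ only relate monomials with the same span. By Lemma \ref{nec}(2), we may therefore regard $S$ as a subspace of $K_3(W)$.

\emph{Case $r\le1$.} Then $\epsilon$ is a sum of elements $f_b=t_b^3+t_bt_0^2$, where $b$ runs over some $\Sigma_3$-orbits of nonzero characters. The orbits of $x_1$, $x_1+x_2$ and $x_1+x_2+x_3$ contribute $4f_a$, $2f_a$ and $2f_a$ to $f_a\circ\epsilon$. So $\epsilon\circ\epsilon=0$, a contradiction.

\emph{Case $r=2$.} Write $W^*=\{0,a,b,c\}$. The substitution $(x_1,x_2,x_3)\mapsto(a,b,b)$ is invariant under $(23)$. So only the $(23)$-fixed monomials of $\epsilon$ contribute to $t_at_b^2\circ\epsilon$. The span of such a monomial either contains $x_2+x_3$ or lies in $\langle x_1,x_2+x_3\rangle$. In both cases its image has dimension at most one. Thus $t_at_b^2\circ\epsilon=0$ in $\bar R$.

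The condition on $\partial_0$ excludes the monomials $t_0t_at_b$ from $S$. It follows that $S=S\circ\epsilon$ is spanned by the $GL_2(\F)$-invariant element $y=t_at_bt_c\circ\epsilon$, and that $t_at_bt_c$ occurs in $y$. Then $\partial_ay=t_bt_c+\lambda(t_b^2+t_c^2)$ for some $\lambda\in\F$. This does not restrict to zero on $\ker a$, a contradiction.

\emph{Case $r=3$.} Now $S$ is a summand of $\bar R=\F[G/\Sigma_3]$ contained in $Z$. Let $\tau=(23)$. The Tate cohomology $\widehat H^0(\langle\tau\rangle;\bar R)$ is the permutation module on the four unordered bases fixed by $\tau$. The centralizer of $\tau$ is a $2$-group which permutes them transitively, so this module is indecomposable. Its summand $\widehat H^0(\langle\tau\rangle;S)$ does not contain $t_{x_1}t_{x_2}t_{x_3}$, because the claim in the proof of Lemma \ref{brauer} would then fail for $a=x_1$. So this summand is zero, and $S$ is free over $\langle\tau\rangle$. As a summand of $\F[G/\Sigma_3]$, the module $S$ is also projective relative to $\langle\tau\rangle$. Hence it is projective.

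The image in $S$ of the identity coset generates $S$. It is $\Sigma_3$-invariant, and so it is a norm by projectivity. Thus the norm of $\Sigma_3$ acts nontrivially on every simple quotient of $S$. It acts as zero on the simple modules of dimensions $1$, $3$ and $3$. The only other simple module is $\St_3$, and $\dim\Hom_G(\St_3,Z)=s_3-s_2=0$. So $S=0$, a contradiction.
\end{proof}

The character formula gives the following values. For example, $s_2=2/2$, $s_3=(8-2)/6$ and $s_4=(64-8\cdot2)/24$.
$$\begin{array}{l|ccccccc}
n&1&2&3&4&5&6&7\\\hline
s_n&1&1&1&2&7&42&403\\
\text{copies of $L(n)$ in $MTO(n)$}&0&0&0&1&5&35&361
\end{array}$$

\end{document}
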